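\documentclass{ws-procs961x669}
\usepackage{bm}
\usepackage{mathtools}

\begin{document}
\title{Multi-parton branching in nuclear matter to all orders in opacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jet substructure at the Electron-Ion Collider will be sensitive to successive branchings inside a nucleus, but the fully differential splitting functions known to any order in opacity describe only one. We derive the tree-level $1\to n$ in-medium kernels for every $n$, every flavor channel and any order in opacity, with exact color, spin and quark mass dependence. They follow from a triangular recursion whose only inputs are the vacuum splitting amplitudes and the elastic scattering rate. This gives, in particular, the complete set of triple-collinear kernels. We prove that the opacity series converges for any finite opacity at every non-collinear point of phase space. As an application, we show that strongly ordered branchings factorize to all orders in opacity, and we bound the corrections.
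\end{abstract}

\bodymatter

\section{Introduction}
Jets and heavy flavor produced in deep inelastic scattering (DIS) on nuclei will be used at the Electron-Ion Collider (EIC) to measure the transport properties of cold nuclear matter. The theoretical input reviewed in Ref.~\cite{Vitev} is the set of in-medium $1\to2$ splitting functions, which Sievert, Vitev and Yoon obtained to any order in opacity~\cite{SV,SVY} by extending the reaction operator of Ref.~\cite{GLV}. These branchings have also been treated with Wilson lines~\cite{BDIM,IT}, and were recently evaluated numerically with exact color and a realistic potential~\cite{LMS}. Three-point energy correlators, or a heavy quark pair inside a quark jet, require $1\to3$ branchings, about which much less is known.

Fully differential $1\to3$ results exist at first order in opacity, for $q\to ggq$~\cite{FOV,CPT} and for massless $q\to qc\bar c$~\cite{IW}. Multiple scattering has been resummed for rates integrated over transverse momentum~\cite{AI} and for soft radiation from an antenna~\cite{MST,Abreu}. The closest work is that of Iqbal and Wiedemann~\cite{IW}. They expressed their first-order kernel through momentum-shifted vacuum expressions and found three strongly ordered limits in which it factorizes. Other channels and higher orders in opacity remained open.

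Below we obtain all tree-level $1\to n$ kernels to any order in opacity, Eq.~(\ref{e:rec}), and prove that the series converges, Eq.~(\ref{e:conv}). We then establish factorization for the resummed kernels in every channel, Eqs.~(\ref{e:late}) and (\ref{e:early}).

\section{Multi-parton radiative processes in DIS on large nuclei}

\subsection{Partons and their interaction with matter}
We use light-front perturbation theory in the gauge $A^+=0$, with time $t=x^+$. A parton $a$ with longitudinal momentum $p^+$ is created at $t=0$ and crosses matter that ends at $t=L$. We observe $n$ labeled partons with fixed flavors and fixed $p_i^+>0$. The vacuum Hamiltonian is the standard one~\cite{BKS,BPP},
\begin{align}\label{e:H}
\int dx^-d^2x\,\Big\{&\xi^\dagger(\bm\sigma\cdot\bm\pi-im)\frac{1}{2i\partial_-}(\bm\sigma\cdot\bm\pi+im)\xi+\tfrac12(F_{12}^e)^2\nonumber\\
&+\tfrac12\big[\partial_-^{-1}\big((D_j\partial_-A_j)^e+g\,\xi^\dagger t^e\xi\big)\big]^2\Big\},
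\end{align}
where $\xi$ is the two-component quark field, $D_j=\partial_j-igA_j$ and $\pi_j=-iD_j$. A vertex of order $g^k$ adds at most $k$ partons. At the lowest order, $g^{n-1}$, only the $1\to2$ vertices $V_2$ and the $1\to3$ vertices $V_3$ therefore occur. The latter are the four-gluon and instantaneous vertices. We write $H=H_0+V$, with $V=V_2+V_3$, and $U(t)=e^{-iHt}$.

Each line of a tree diagram is labeled by the set of observed partons that descend from it. This set fixes its longitudinal momentum and flavor, and sets without the net flavor of a single parton are omitted throughout. A \emph{configuration} $X$ is a partition of $\{1,\dots,n\}$ into such sets. Each set is regarded as a parton with a transverse momentum $\bm p_i$, velocity $\bm u_i=\bm p_i/p_i^+$ and energy $E_i=(\bm p_i^2+m_i^2)/2p_i^+$.

A state is a function $\phi(X)$ with values in the spin and color space of $X$. The operator $H_0$ multiplies it by the total energy. The value $(V\phi)(X)$ is a sum over pairs and triples in $X$ of the vertex, including its fermionic sign, times $\phi$ at the configuration where they are merged.

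Merging a set $J$ of partons into one lowers the energy by
\begin{equation}\label{e:gap}
\Delta_J=\frac12\sum_{i\in J}p_i^+(\bm u_i-\bm u_J)^2+\Big(\sum_{i\in J}\frac{m_i^2}{2p_i^+}-\frac{m_J^2}{2p_J^+}\Big).
\end{equation}
The bracket is non-negative because $\sum m_i\ge m_J$. For the daughters of a vertex we call this quantity the gap $\Delta$. For a pair with fractions $z$ and $1-z$,
\[
\Delta=\frac{\bm\kappa^2+\nu^2m^2}{2z(1-z)p_J^+},\qquad \bm\kappa=(1-z)\bm p_1-z\bm p_2,
\]
where $\nu$ is the gluon fraction in $q\to qg$ and $\nu=1$ in $g\to q\bar q$. All vertices conserve color and are invariant under transverse boosts. By Eq.~(\ref{e:H}), $V_2$ is linear in $(\bm\kappa,m)$ and $V_3$ is independent of transverse momenta and masses. Hence
\begin{equation}\label{e:V}
\|V_2\|\le\gamma\sqrt\Delta,\qquad\|V_3\|\le\gamma^2,
\end{equation}
with $\gamma$ depending only on $g$, $N_c$ and the $p_i^+$.

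The medium is that of Refs.~\cite{SV,SVY}: independent centers that each exchange two gluons with the jet. Equivalently, it is a Gaussian field $\mathcal A^e(t,\bm x)$, independent of $x^-$, with
\[
\langle\mathcal A^e(t,\bm x)\mathcal A^f(t',\bm x')\rangle=\delta^{ef}\delta(t-t')\int d^2q\,w(t,\bm q)\,e^{i\bm q\cdot(\bm x-\bm x')}.
\]
Here $w\ge0$ is even in $\bm q$, and $C_Rw=(\lambda_R\sigma_{el})^{-1}d\sigma^{el}/d^2q$ is the scattering rate in representation $R$. We assume that the gluon opacity $\chi=C_A\int_0^Ldt\int d^2q\,w$ is finite. Since $\partial_-\mathcal A=0$, the field does not enter the constraints and leaves $V_3$ unchanged. It couples to the color charge density, whose Fourier components act as
\begin{equation}
(Q^e_{\bm q}\phi)(X)=\sum_{i\in X}T_i^e\,\phi(X)\big|_{\bm p_i\to\bm p_i-\bm q}.
\end{equation}

The vacuum splitting amplitudes $\psi_J$, whose squares are the collinear splitting functions~\cite{CG}, obey a recursion of the Berends--Giele type~\cite{BG}. With $\psi_{\{i\}}=1$,
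\begin{equation}\label{e:psi}
\Delta_J\psi_J=\sum(\psi_{J_1}\otimes\psi_{J_2})V_2+\sum(\psi_{J_1}\otimes\psi_{J_2}\otimes\psi_{J_3})V_3,
\end{equation}
where the sums run over partitions of $J$ into two and three sets. Let $S$ be the operator that sums over all groupings of the partons of $X$ and applies $\bigotimes_J\psi_J$. Using Eq.~(\ref{e:psi}) in each factor gives $H_0S-SH_0=SV$. As $S-1$ is nilpotent, $S$ is invertible, and
\begin{equation}\label{e:diag}
U(t)=S^{-1}e^{-iH_0t}S .
\end{equation}
The adiabatic prescription removes the oscillating terms in $e^{iH_0t}U(t)$ as $t\to\infty$ and leaves $S$. Thus $S$ describes all evolution after $t=L$.

We now expand the amplitude and its conjugate in $\mathcal A$ and average. Contractions occur at equal times. Each inserts a pair of operators $(O,O')$ into the two amplitudes, which is one of
\[
(Q^e_{\bm q},\,Q^e_{\bm q}),\qquad(-\tfrac12Q^e_{-\bm q}Q^e_{\bm q},\,1),\qquad(1,\,-\tfrac12Q^e_{-\bm q}Q^e_{\bm q}).
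\]
The first is a direct exchange and the other two are virtual. The term of order $N$ in opacity is
\begin{align}
K_n^{(N)}(X)&=\int_{0<t_1<\dots<t_N<L}\prod_{j=1}^Ndt_j\,d^2q_j\,w(t_j,\bm q_j)\sum_{O,O'}\langle M'|M\rangle,\label{e:K}\\
M&=\big[S\,U(L-t_N)\,O_N\,U(t_N-t_{N-1})\cdots O_1\,U(t_1)\,\phi_0\big](X),\label{e:M}
\end{align}
and $M'$ is built in the same way from the $O_j'$. Final spins, final colors and the indices $e$ are summed, and the parent is averaged over.

The source $\phi_0$ is a one-parton state of unit norm that does not depend on transverse momentum. This is the broad source approximation, or equivalently an integral over the total transverse momentum. For a general source one multiplies the integrand by its distribution at the initial momentum, which is the same in $M$ and $M'$. The spectrum is $dN=K_n\prod_{i<n}dp_i^+d^2p_i/(2\pi)^3$, with $K_n=\sum_NK_n^{(N)}$ and the usual symmetry factors.

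\subsection{The reaction operator}
The integrals over splitting times can be eliminated by dressing the interaction with $S$, as is done for instantaneous scattering in Ref.~\cite{BKS}. Define
\[
G^e_{\bm q}(t)=e^{iH_0t}SQ^e_{\bm q}S^{-1}e^{-iH_0t},\qquad B_{\bm q}(t)=G^e_{-\bm q}(t)G^e_{\bm q}(t).
\]
The operator $G$ acts on one parton at a time and turns it into a set $J$:
\begin{equation}\label{e:G}
(G^e_{\bm q}(t)\phi)(X)=\sum_{\emptyset\ne J\subseteq X}e^{i\Omega_Jt}\,\Gamma^e_J\,\phi(X^{[J]}).
\end{equation}
In $X^{[J]}$ the set $J$ is merged and its momentum is reduced by $\bm q$. The frequency $\Omega_J$ is the energy of $X$ minus that of $X^{[J]}$. The amplitudes are $\Gamma^e_{\{i\}}=T^e_i$ and
\begin{equation}\label{e:Gamma}
\Gamma^e_I=\psi_I\,T^e-\sum_{\emptyset\ne J\subsetneq I}\Gamma^e_J\,\psi_I^{[J]} .
\end{equation}
Here $T^e$ acts on the parent of $I$, and $\psi_I^{[J]}$ is the vacuum amplitude for $I$ with $J$ merged and shifted in the same way.

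To verify this, it is enough to check $G(0)S=SQ$. Both sides are sums over the parent that absorbs $\bm q$, and the other parents contribute the same factors $\psi$ to both. For a parent with descendants $I$ the left side is $\sum_{J\subseteq I}\Gamma_J\psi_I^{[J]}$ and the right side is $\psi_IT$. Their equality is Eq.~(\ref{e:Gamma}).

Inserting Eq.~(\ref{e:diag}) in Eq.~(\ref{e:M}) replaces each $Q$ by $G(t_j)$ and $\phi_0$ by $S\phi_0$, up to a phase common to $M$ and $M'$. Let $F^{(N)}_{kl}(t)$ be the resulting outer product of the two amplitudes, with $k$ partons in one and $l$ in the other, integrated over $N$ exchanges before time $t$. Let $G_r$ and $B_r$ be the parts that add $r$ partons. Separating the last exchange gives the main result,
\begin{align}\label{e:rec}
F^{(N)}_{kl}(t)=\int_0^t\!dt'\!\int\! d^2q\,w(t',\bm q)\Big[&\sum_{k'\le k,\;l'\le l}G^e_{k-k'}F^{(N-1)}_{k'l'}G^{e\dagger}_{l-l'}\nonumber\\
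-\frac12\sum_{k'\le k}&B_{k-k'}F^{(N-1)}_{k'l}-\frac12\sum_{l'\le l}F^{(N-1)}_{kl'}B^\dagger_{l-l'}\Big],
\end{align}
where the bracket is evaluated at $t'$. The initial condition is $F^{(0)}_{kl}=(S\phi_0)_k(S\phi_0)_l^\dagger$. The kernel $K_n^{(N)}(X)$ is the trace of $F^{(N)}_{nn}(L)$ with both configurations equal to $X$.

Equation~(\ref{e:rec}) is a triangular $n^2\times n^2$ system with $[n(n+1)/2]^2$ entries. Its solution at each order is an integral over $t_j$ and $\bm q_j$ of a finite sum of shifted vacuum amplitudes, color matrices and phases. Single terms have poles where intermediate partons become collinear. These cancel in the complete bracket, because the equivalent form (\ref{e:M}) is bounded, as shown in Sec.~\ref{s:conv}. That form also defines the kernel at exceptional momenta where $S^{-1}$ is singular.

\subsection{The complete set of triple-collinear kernels}
For $n=3$ the system is $9\times9$ with 36 entries. It needs only
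\begin{align}
\Gamma_{12}&=\psi_{12}T-T_1\psi_{12}^{[1]}-T_2\psi_{12}^{[2]},\nonumber\\
\Gamma_{123}&=\psi_{123}T-\sum_iT_i\psi_{123}^{[i]}-\sum_{i<j}\Gamma_{ij}\psi_{123}^{[ij]},
\end{align}
the first of which is the Gunion--Bertsch amplitude~\cite{GB}. These expressions cover $q\to qq'\bar q'$, $q\to qq\bar q$, $q\to qgg$, $g\to gq\bar q$ and $g\to ggg$, for any quark masses. The block $F_{33}$ is color invariant. Its number of color components is therefore at most the sum of the squared multiplicities of the irreducible representations in the final state. For $SU(3)$ this is $6$, $6$, $40$, $13$ and $145$, respectively.

For $n=2$ we recover the $4\times4$ structure with nine kernels of Refs.~\cite{Vitev,SV,SVY}, with $k=1,2$ standing for Initial and Final. At $N=1$ the direct amplitude is, up to a phase,
\[
\psi_{12}T-\sum_{i=1,2}T_i\psi_{12}^{[i]}\big(1-e^{-i\Delta^{[i]}t}\big),
\]
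where $\Delta^{[i]}$ is the gap at the shifted momenta. For a soft gluon of momentum $\bm k$, adding the virtual terms gives the known integrand~\cite{GLV}
\[
2C_A\big[|\psi(\bm k-\bm q)|^2-{\rm Re}\,\psi^\dagger(\bm k)\psi(\bm k-\bm q)\big]\big[1-\cos\big(\Delta(\bm k-\bm q)\,t\big)\big].
\]

Beyond first order the Final/Final block must be kept as a color matrix, as is familiar from Refs.~\cite{IT,LMS}. Consider two direct exchanges attached to parton 1 in $M$ and to parton 2 in $M'$. Their color factor is
\[
T_2^eT_2^fT_1^fT_1^e=(T_1\cdot T_2)^2+\tfrac12N_c\,T_1\cdot T_2 .
\]
For $q\to qg$, where $T_1\cdot T_2=-N_c/2$, it vanishes. Iterating the one-exchange factor, as in Ref.~\cite{SVY}, would give $N_c^2/4$.

\section{Convergence of the opacity series}\label{s:conv}
Let $1/\tau$ be the smallest $\Delta_J$ with $|J|\ge2$ in the observed configuration, so that $\tau$ is its longest formation time. We show that
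\begin{equation}\label{e:conv}
|K_n^{(N)}|\le\big[4\gamma^2n^4(N+2)(L+\tau)\big]^{n-1}\,\frac{(2n^2\chi)^N}{N!}.
\end{equation}
The series thus converges absolutely for every $\chi$ whenever $\tau<\infty$, and the tail of Eq.~(\ref{e:conv}) bounds the truncation error. No moment of $w$ is assumed finite. The finite radius of convergence found in the harmonic approximation~\cite{Arnold} is not in conflict with this, since that approximation has no finite $\chi$.

The vertices grow with the momentum transfers, and we must show that the phases compensate for this. A time-ordered chain of $k$ vertices in $U(s)$ passes through energies $E_0\le\dots\le E_k$, with gaps $\Delta_j=E_j-E_{j-1}$. Its time integral is the divided difference of $f(E)=e^{-iEs}$, which satisfies
\begin{equation}\label{e:dd}
f[E_0,\dots,E_k]=\frac{f[E_1,\dots,E_k]-f[E_0,\dots,E_{k-1}]}{E_k-E_0}.
\end{equation}
We claim that
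\begin{equation}\label{e:lemma}
\big|f[E_0,\dots,E_k]\big|\le\prod_{j=1}^k2\min(s,1/\Delta_j).
\end{equation}
This is clear for $k=0$. If $(E_k-E_0)s\le1$, every minimum equals $s$ and the time integral is at most $s^k/k!$. Otherwise $1/(E_k-E_0)\le\min(s,1/\Delta_j)$ for every $j$. The two terms in Eq.~(\ref{e:dd}) lack the gaps $\Delta_1$ and $\Delta_k$, respectively, so the claim follows by induction.

Combining Eqs.~(\ref{e:V}) and (\ref{e:lemma}), each vertex in an interval of length $s$ contributes a factor of at most
\begin{equation}\label{e:cost}
2\gamma\min(s^{1/2},\Delta^{-1/2})\ \ \text{for }V_2,\qquad2\gamma^2\min(s,\Delta^{-1})\ \ \text{for }V_3 .
\end{equation}
In the final operator $S$, each vertex is divided by some $\Delta_J\ge\max(\Delta,1/\tau)$. Equation~(\ref{e:cost}) therefore holds there too, with $s=\tau$.

At each step there are at most $n^2/2$ pairs and $n^3/6$ triples to merge, so at most $n^{2r}$ chains add $r$ partons. A stage of length $s$ that adds $r$ partons is then bounded by $(2\gamma n^2\sqrt s)^r$, uniformly in all momenta. The amplitude has $N+2$ stages of total length $L+\tau$. Distributing the $n-1$ added partons among them gives at most
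\[
\Big(2\gamma n^2\sum_j\sqrt{s_j}\Big)^{n-1}\le\big[4\gamma^2n^4(N+2)(L+\tau)\big]^{(n-1)/2}.
\]

It remains to bound the exchanges. The map $\phi\mapsto(T_i^e\phi)_e$, with the index $e$ included in the norm, has norm at most $\sqrt{C_A}$. A direct exchange thus contributes at most $n^2C_A$ to $\langle M'|M\rangle$, and each of the two virtual ones at most $n^2C_A/2$. Time ordering supplies $1/N!$, which proves Eq.~(\ref{e:conv}). The same estimates hold when helicity indices are left open.

Absolute convergence allows us to sum over the virtual exchanges first, at fixed direct exchanges. The sums in $M$ and $M'$ are then independent and equal. Hence $K_n$ is a sum of integrals of squares, and $K_n\ge0$.

\section{Modification of strongly ordered branchings in nuclei}
We now apply these results to the question of when a multi-parton kernel reduces to a product of simpler ones. The picture of vacuum-like branchings before and after the medium-induced ones is due to earlier work, notably Ref.~\cite{CIMS}, and that of color decoherence to Ref.~\cite{MST}. Here both limits are derived at generic momentum fractions, finite $N_c$ and arbitrary opacity.

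\subsection{A late branching}
Let partons 1 and 2 have a common parent $d$, put $\delta=\Delta_{12}$, and let $\bar X$ be the configuration in which they are merged. Let $1/\bar\tau$ be the smallest of the $\Delta_J$ in $\bar X$ and the $\Delta_J$ in $X$ with $J\ne\{1,2\}$, where $|J|\ge2$. Set $\bar\tau=0$ for $n=2$, and $\ell=L+\bar\tau$. By color invariance, $\psi_{12}^\dagger\psi_{12}$ is the identity in color times a helicity matrix $P_{12}$, the vacuum kernel. For $\delta\ell\le1$,
\begin{equation}\label{e:late}
\Big|K_n(X)-\sum_{\lambda\lambda'}P_{12}^{\lambda'\lambda}K_{n-1}^{\lambda\lambda'}(\bar X)\Big|\le C\,\delta^{-1/2}\ell^{\,n-3/2}.
\end{equation}
Here $\lambda$ and $\lambda'$ are the helicities of $d$ in $M$ and $M'$, and $C$ depends only on $n$, $\gamma$, $\chi$. Compared with the scale $\delta^{-1}\ell^{n-2}$ of the factorized term, the correction is of order $\sqrt{\delta\ell}$.

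To prove this, split the final $S$ in Eq.~(\ref{e:M}) according to whether it contains the vertex $d\to12$. In terms without it, all denominators are at least $1/\bar\tau$. They obey the bounds of Sec.~\ref{s:conv} with $\tau$ replaced by $\bar\tau$.

Terms with this vertex equal $\psi_{12}$ times the terms of $S$ for $\bar X$, except that denominators containing $d$ are increased by $\delta$. Dropping the increase changes them by a relative amount of at most $n\delta\bar\tau$. Since $\|\psi_{12}\|\le\gamma\delta^{-1/2}$ and $\delta^{1/2}\bar\tau\le\ell^{1/2}$, we obtain $M_n=\psi_{12}M_{n-1}+R$ with
\[
\|M_{n-1}\|\le C[(N+2)\ell]^{(n-2)/2},\qquad\|R\|\le C[(N+2)\ell]^{(n-1)/2},
\]
times the exchange factors of Sec.~\ref{s:conv}. Inserting this in Eq.~(\ref{e:K}) and summing over $N$ gives Eq.~(\ref{e:late}).

\subsection{An early branching}
Divide the observed partons into two groups, with parents $b$ and $c$. Fix their configurations $X_b$ and $X_c$, each with zero total transverse momentum and finite $\tau$. Then boost the first group to velocity $\bm v$, so that the relative momentum is $\bm\kappa=z(1-z)p^+\bm v$. In this subsection we assume
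\[
w(t,\bm q)\le\frac{w_0}{(\bm q^2+\mu^2)^2},\qquad\int d^2q\,|w(t,\bm q+\bm h)-w(t,\bm q)|\le w_1|\bm h| .
\]
The screened Coulomb rate satisfies this with or without a cutoff on $|\bm q|$. As $v=|\bm v|\to\infty$,
\begin{equation}\label{e:early}
K_n=\sum P^{\lambda_b\lambda_c,\lambda_b'\lambda_c'}(\bm\kappa)\,K_b^{\lambda_b\lambda_b'}(X_b)\,K_c^{\lambda_c\lambda_c'}(X_c)+O(v^{-3}\ln v).
\end{equation}
Here $P=O(v^{-2})$ is $\psi_{bc}\psi_{bc}^\dagger$, summed over final colors and averaged over $a$. It is zero if flavor forbids $a\to bc$. The factors $K_b$ and $K_c$ are the all-order in-medium kernels of $b$ and $c$, with the parent helicities left open.

In the proof we fix units and put $\Lambda=1+\sum_j|\bm q_j|$. Constants in $O(\cdot)$ are uniform in $t_j$ and $\bm q_j$ and grow at most exponentially with $N$. Time ordering makes all such estimates summable over $N$.

\paragraph{Small momentum transfers.}
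Let $\Lambda\le\epsilon v$. Call a line pure if all its descendants lie in one group, and mixed otherwise. Pure lines have velocity $\bm v+O(\Lambda)$ or $O(\Lambda)$. Mixed lines have velocity $\beta\bm v+O(\Lambda)$, with $\beta$ in a finite subset of $(0,1)$. These velocity shifts have constants independent of $N$. For a fixed small $\epsilon$, a vertex therefore has a gap of order $v^2$ if it has pure daughters from both groups, or both a pure and a mixed daughter. By Eq.~(\ref{e:cost}) it contributes $O(v^{-1})$ if it is cubic and $O(v^{-2})$ if it is quartic.

Every diagram has a vertex whose daughters are all pure and come from both groups. If there is only one and it is not the first vertex, the preceding vertex on the tree has one mixed daughter and at least one pure one. It too has a large gap. Hence all diagrams are $O(v^{-2})$, except those that begin with $a\to bc$ and have only pure lines afterwards.

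For these diagrams let $\Psi$ denote multiplication by $\psi_{bc}$, and let $U_a$ be the free evolution of $a$. Hats denote operators restricted to pure lines, so that $\hat U=U_b\otimes U_c$ and $\hat S=S_b\otimes S_c$. Up to errors $O(\Lambda v^{-2})$,
\begin{equation}\label{e:three}
U_{{\rm pure}\leftarrow a}=\hat U\Psi-\Psi U_a,\qquad S_{{\rm pure}\leftarrow a}=\hat S\Psi,\qquad\hat O\Psi=\Psi O .
\end{equation}

The first relation follows from Eq.~(\ref{e:dd}), where now $E_k-E_0=\Delta_1[1+O(\Lambda^2v^{-2})]$. The first term of Eq.~(\ref{e:dd}) gives $\hat U\Psi$. The second gives $-\Psi U_a$ for $k=1$. For $k\ge2$ it is $O(\Lambda v^{-3})$, since the last vertex is $O(\Lambda)$, the remaining chain is $O(v^{-1})$, and the denominator is of order $v^2$. The second relation follows from Eq.~(\ref{e:psi}). The third follows from $(T_b+T_c)\psi_{bc}=\psi_{bc}T_a$ and $\nabla\psi_{bc}=O(v^{-2})$.

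Let $\phi_a$ be the one-parton component of the state after any number of the factors $U$ and $O$ in Eq.~(\ref{e:M}). Let $\hat W$ be the product of the corresponding hatted factors. By Eq.~(\ref{e:three}) and induction, the pure component is $\hat W\Psi\phi_0-\Psi\phi_a+O(\Lambda v^{-2})$. The final $S$ adds $\hat S\Psi\phi_a$, which cancels the second term. Replacing the argument of $\psi_{bc}$ by $\bm\kappa$, we find
\[
M=M_0+O(\Lambda v^{-2}),\qquad M_0=\hat S\hat W\,\psi_{bc}(\bm\kappa)\phi_0 .
\]
The bound $M_0=O(v^{-1})$ holds for all $\bm q_j$. Since $w$ has a finite first moment, replacing $M$ and $M'$ by $M_0$ and $M_0'$ in this region changes $K_n$ by $O(v^{-3})$.

\paragraph{Large momentum transfers.}
The region $\Lambda>\epsilon v$ has weight $O(v^{-2})$, so $M_0$ contributes $O(v^{-4})$ there. In a diagram of $M$, choose a vertex with pure daughters from both groups. Their relative velocity is $\bm v+\bm y+\bm Y$, where $\bm y$ is fixed, $\bm Y=\sum_j\beta_j\bm q_j$, and the $\beta_j$ belong to a fixed finite set. By Eq.~(\ref{e:cost}), the square of the diagram is $O\big((1+|\bm v+\bm y+\bm Y|)^{-2}\big)$.

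The part with $|\bm Y|\le v/2$ thus contributes $O(v^{-4})$. In the rest, $|\beta_j\bm q_j|>v/2N$ for some $j$, so $w(t_j,\bm q_j)=O(v^{-4})$. The $\bm q_j$ integral is then $O(v^{-4}\ln v)$ over $|\bm v+\bm y+\bm Y|\le v$ and $O(v^{-4})$ outside. By the Cauchy--Schwarz inequality, the whole region contributes $O(v^{-4}\ln v)$. We may therefore use $M_0$ everywhere.

\paragraph{Loss of color coherence.}
Write $Q=Q_b+Q_c$. The boost adds $\bm v\cdot\bm P+p_b^+v^2/2$ to the energy of the first group, where $\bm P$ is its unboosted momentum. Apart from a phase common to $M_0$ and $M_0'$, its only effect on $\hat S\hat W$ is to multiply each $Q_{b,\bm q}$ at time $t$ by $e^{i\bm v\cdot\bm qt}$. These phases cancel in an exchange with both ends on the same group.

An exchange $j$ that joins the two groups leaves an integral
\[
\int d^2q_j\,w(t_j,\bm q_j)\,\Phi(\bm q_j)\,e^{\pm i\bm v\cdot\bm q_jt_j},\qquad\Phi=O(v^{-2}),
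\]
where $\Phi$ is built from the unboosted groups and the constant $\psi_{bc}(\bm\kappa)$. We also have $\nabla\Phi=O(\Lambda v^{-2})$. Indeed, derivatives of vertices are bounded and derivatives of energies are $O(\Lambda)$. Differentiating a divided difference repeats one energy, which multiplies the bound (\ref{e:lemma}) by at most $2L$.

The shift $\bm h=\pi\bm v/(v^2t_j)$ reverses the sign of the exponential. The integral is therefore at most half the $L^1$ norm of $(w\Phi)(\bm q_j+\bm h)-(w\Phi)(\bm q_j)$. We use this estimate for $|\bm h|\le1$ and the bound on $\Phi$ otherwise. After all momentum integrals the term is $O\big(v^{-2}\min(1,1/vt_j)\big)$. Since $t_j\ge t_1$, the time integrals give $O(v^{-3}\ln v)$.

In the remaining terms every exchange stays within one group. Summing over the relative orderings of the two sets of exchanges gives the product of the two opacity series. Each factor is color invariant, and so is proportional to the identity in the color space of its parent. This proves Eq.~(\ref{e:early}).

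\subsection{Three-parton final states}
For a single parton the direct and virtual terms cancel, so $K_1^{\lambda\lambda'}=\delta^{\lambda\lambda'}$. Every triple-collinear kernel then has three factorized limits, with spin correlations retained:
\begin{itemize}
\item If the second branching is late, Eq.~(\ref{e:late}) gives an in-medium first branching times a vacuum second one.
\item If the first branching is early, Eq.~(\ref{e:early}) gives a vacuum first branching times an in-medium second one. The spectator drops out.
\item Applying Eq.~(\ref{e:late}) with $n=2$ to this last result gives a product of two vacuum kernels.
\end{itemize}
These correspond to the limits found in Ref.~\cite{IW} for massless $q\to qc\bar c$ at first order in opacity. They now hold for all channels and all orders. When both formation times are comparable to $L$, neither estimate applies and Eq.~(\ref{e:rec}) is needed in full.

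\section{Conclusions}
We have extended the all-order reaction operator from $1\to2$ branchings to all tree-level $1\to n$ branchings, with exact color, spin and quark masses. The vacuum splitting amplitudes determine the recursion completely. The opacity series converges factorially to a non-negative kernel, which factorizes with controlled corrections when a branching is early or late.

The results hold in the eikonal, Gaussian model of the medium with finite opacity. The constants in the bounds are not optimized, and they are not uniform as a momentum fraction goes to zero. We have not evaluated the kernels numerically or compared them term by term with the first-order formulas of Refs.~\cite{FOV,IW}. Inclusive observables at ${\cal O}(\alpha_s^2)$ also need the one-loop $1\to2$ kernels, which are not derived here. Observables with three resolved partons do not need them at leading order, and can now be calculated for $e+A$ reactions at the EIC at any opacity.

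\end{document}
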